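\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Si}{\operatorname{Si}}

\begin{document}

\title{Self-Induced Quantized dc Electromotive Force in an Open Quantum-Gas--Cavity Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Bose-Hubbard ladder with cavity-mediated tunneling can act as a dc generator for neutral atoms. Earlier simulations of this system found an oscillating electromotive force. We prove, within the same mean-field theory and for weak pump, that there are attracting limit cycles on which the synthetic magnetic flux advances by an even number $2w$ of flux quanta per period. The induced force then has a quantized, nonzero time average, although all external parameters are constant. At any cavity loss rate, a large dispersive shift produces many coexisting cycles whose winding number $w$ is the effective cavity detuning, in units of the Rabi frequency, rounded up or down. Every integer $w$ occurs. In a good cavity the generator starts by itself from the unstable Meissner state, and its output comes within a constant factor of a bound valid at all pump strengths.
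\end{abstract}
\maketitle

\emph{Introduction.}---Synthetic gauge potentials let neutral atoms imitate charged particles~\cite{Dalibard}, and an externally ramped vector potential exerts an electric force on them~\cite{Lin}. In an optical cavity the gauge potential acquires its own dynamics, since it is carried by light that the atoms scatter~\cite{Mivehvar}. This underlies proposals for self-organized fluxes~\cite{Kollath} and dynamical Peierls phases~\cite{Zheng}, as well as the observation of dynamical spin-orbit coupling~\cite{Kroeze}.

Colella, Kosior, Mivehvar, and Ritsch used this feedback to simulate Faraday's law in a two-leg ladder coupled to two cavity modes~\cite{Colella}. Their numerical solutions show limit cycles with a time-dependent flux and an oscillating electromotive force (e.m.f.). A later study mapped the model to a collective spin, analyzed its fixed points, and found further periodic and chaotic phases numerically~\cite{Kosior}. In other settings, a drifting mechanical phase has been predicted to give photons a continuously tunable electric field~\cite{Zapletal}, a self-oscillating cavity lattice has been seen to pump atoms~\cite{Dreon}, and a precessing spin has been proposed to drive quantized particle transport~\cite{Bohm}. To our knowledge, a self-generated gauge-invariant flux has not been shown to sustain a quantized dc e.m.f. This requires a flux that grows without bound, since the derivative of a bounded flux averages to zero.

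Here we prove that the ladder of Ref.~\cite{Colella} has such states, without any change to its Hamiltonian. The flux winds an integer number of times per Rabi oscillation between the legs. The mean e.m.f.\ therefore forms steps similar to those of an irradiated Josephson junction~\cite{Shapiro}, with the frequency supplied by the system itself. We establish the existence and stability of these states, determine their winding numbers, and show that they can grow out of the Meissner state. All derivations are analytical and are given in the Supplementary Material.

\emph{Model.}---Consider $N$ bosons on a periodic ladder with $L$ rungs and legs $\sigma=\downarrow,\uparrow$, described by~\cite{Colella}
\begin{align}
\hat H={}&-\hbar\eta\sum_j(\hat a^\dagger\hat c^\dagger_{\downarrow,j+1}\hat c_{\downarrow,j}
+\hat b\,\hat c^\dagger_{\uparrow,j+1}\hat c_{\uparrow,j}+\mathrm{H.c.})\nonumber\\
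&-\hbar\Omega\sum_j(\hat c^\dagger_{\uparrow,j}\hat c_{\downarrow,j}+\mathrm{H.c.})\nonumber\\
&+\frac V2\sum_{j,\sigma}\hat N_{\sigma,j}(\hat N_{\sigma,j}-1)+\gamma V\sum_j\hat N_{\downarrow,j}\hat N_{\uparrow,j}\nonumber\\
&-\hbar(\Delta-U\hat N_\downarrow)\hat a^\dagger\hat a-\hbar(\Delta-U\hat N_\uparrow)\hat b^\dagger\hat b .
\label{H}
\end{align}
Here $\hat N_\sigma=\sum_j\hat N_{\sigma,j}$ counts the atoms in one leg, $\eta>0$ is the pump strength, $\Omega>0$ the rung tunneling, $\Delta$ the cavity detuning, and $U<0$ the dispersive shift per atom. The on-site interactions are $V$ and $\gamma V$, and both cavity amplitudes decay at rate $\kappa$.

As in Refs.~\cite{Colella,Kosior}, we use mean-field theory, $\hat a\to\alpha=|\alpha|e^{i\phi_\alpha}$ and $\hat b\to\beta=|\beta|e^{i\phi_\beta}$, and start from a condensate at zero quasi-momentum. It remains uniform and is described by a unit Bloch vector $\mathbf s$ with $s_z=(N_\downarrow-N_\uparrow)/N$. With the Rabi frequency $\omega=2\Omega$, we define
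\begin{gather}
k=\frac\kappa\omega,\quad D=\frac\Delta\omega,\quad Z=\frac{|U|N}{2\omega},\quad \nu=D+Z,\nonumber\\
\varepsilon=\frac{\eta^2(\Delta^2+\kappa^2)}{|U|\omega^3},\qquad v=\frac{(1-\gamma)VN}{\hbar\omega L}.
\end{gather}
Thus $\nu\omega=\Delta-UN/2$ is the effective detuning of a balanced ladder. We write $\alpha=(\eta/U)[1+(iD-k)\chi_a]$, and likewise for $\beta$ and $\chi_b$. In the time $\tau=\omega t$ the equations of motion become
\begin{gather}
s_x'=-hs_y,\qquad s_y'=s_z+hs_x,\qquad s_z'=-s_y,\nonumber\\
\chi_{a,b}'=[i(\nu\pm Zs_z)-k]\chi_{a,b}+1,\label{eom}\\
h=vs_z-\varepsilon(|\chi_a|^2-|\chi_b|^2).\nonumber
\end{gather}
The Meissner state is the fixed point with $s_x=1$. We take initial fields in the invariant region $|\chi_{a,b}|\le2/k$, which contains the empty cavity.

\emph{Flux winding and dc electromotive force.}---The gauge-invariant phase around a plaquette is $\Phi=\phi_\alpha+\phi_\beta$. For a synthetic charge $\mathcal Q$ with flux quantum $\Phi_{0B}=2\pi\hbar/\mathcal Q$, Faraday's law reads $\mathcal E=-\Phi_{0B}\dot\Phi/2\pi$. If $\alpha$ and $\beta$ never vanish on an orbit of period $T$ and each encircles the origin $w$ times, the time-averaged e.m.f.\ is
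\begin{equation}
\overline{\mathcal E}=-2w\,\frac{\Phi_{0B}}{T}.
\label{dc}
\end{equation}
We call $w$ the winding number of the orbit. The question is whether a stable orbit can have $w\ne0$.

The simplest candidates fail. Adiabatically slaved fields, $\alpha=-\eta N_\downarrow/(\Delta-UN_\downarrow+i\kappa)$, stay in the upper half-plane. The same holds for all steady states and for small cycles around them. Moreover, energy balance imposes the exact sum rule
\begin{equation}
\overline{|\alpha|^2\dot\phi_\alpha+|\beta|^2\dot\phi_\beta}=0 .
\label{sumrule}
\end{equation}
Two fields that rotate steadily in the same sense are therefore excluded. The phases have to advance on average, while their advance weighted by the photon number vanishes. The rate of any such advance is limited, at every pump strength, by
\begin{equation}
|\mathcal Q\overline{\mathcal E}|\le2\hbar\max\{|2\Delta-UN|,\,|U|N\}.
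\label{bound}
\end{equation}

\emph{Limit cycles at weak pump.}---Write $\mathbf s=(\cos\vartheta,\sin\vartheta\sin\theta,\sin\vartheta\cos\theta)$. For $\varepsilon=v=0$ the atoms perform Rabi oscillations with $\theta'=1$, which modulate the cavity detunings with amplitude $z=Z\sin\vartheta$. The fields relax to $\chi_a=\chi(\theta)$ and $\chi_b=\chi(\theta+\pi)$, where $\chi$ is the periodic solution of
\begin{equation}
\chi'=(i\delta-k)\chi+1,\qquad\delta(\theta)=\nu+z\cos\theta .
\label{chi}
\end{equation}
The work done on the atoms is set by the signed area $\pi\Gamma(z)$ of the loop traced by $\chi$. With $\mu=\nu+ik$ and $R=\pi J_\mu(z)J_{-\mu}(z)/\sin\pi\mu$, this gain function is
\begin{equation}
\Gamma(z)=-\frac{z\re\partial_zR+k^{-1}\im(\mu R)}{1+4k^2}.
\label{gain}
\end{equation}
Equation~\eqref{chi} also describes a cavity with an oscillating mirror. Its power balance and the resulting multistability are due to Marquardt, Harris, and Girvin~\cite{Marquardt}. A closed form equivalent to Eq.~\eqref{gain}, with its small- and large-$z$ limits, was given by Russo and Tierz~\cite{Russo}.

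For small $\varepsilon$ and $v$, the long-time dynamics of Eq.~\eqref{eom} reduces exactly to a return map over one Rabi cycle,
\begin{equation}
\vartheta\mapsto\vartheta+\varepsilon\sin\vartheta\left[8\pi kZ\,\frac{\Gamma(z)}{z^2}+O(\varepsilon+|v|)\right].
\label{map}
\end{equation}
Unlike a mirror, the condensate has no intrinsic friction, so its limit cycles are loops of zero signed area. Each simple zero $z_*\in(0,Z)$ of $\Gamma$ gives one exponentially attracting cycle, with $s_x\,\partial_z\Gamma(z_*)<0$ and period close to $\pi/\Omega$. Its winding number is that of the curve
\begin{equation}
u(\theta)=\chi(\theta)-(k-iD)^{-1}
\label{u}
\end{equation}
about the origin, provided $u$ does not vanish. Our main results determine this integer.

\emph{Quantized steps.}---For large $z$ each cavity mode is swept through resonance twice per period. It receives a short kick at each passage, as in large-amplitude optomechanics~\cite{Poot}, and rings freely in between. The ringing phase advances by $2\pi\nu$ per period. At a zero of $\Gamma$, the two kicks trace mirror images of a Cornu spiral with the same offset, and together they change the phase by less than one turn. This gives our first result.

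\textbf{(I)} \textit{Fix any $k>0$ and any $\nu$ outside a $k$-dependent exceptional set, which contains the integers and is finite modulo $1$. There is a $z_0$ such that the following holds for each $Z>z_0$ and all sufficiently small $\varepsilon>0$ and $|v|$. Every solution with initial amplitude $Z\sin\vartheta\ge z_0$ converges to a periodic orbit with}
\begin{equation}
w\in\{\lfloor\nu\rfloor,\lceil\nu\rceil\},\qquad\nu=\frac{2\Delta-UN}{4\Omega}.
\label{steps}
\end{equation}
\textit{At least $2Z/\pi-O(1)$ of these orbits are exponentially attracting.}

For $|\nu|>1$, all these solutions carry a nonzero dc e.m.f. Their initial states cover the fraction $(1-z_0^2/Z^2)^{1/2}$ of the Bloch sphere, which tends to one for a large dispersive shift. They include an empty cavity with all atoms in one leg. Equation~\eqref{wexact} of the Supplementary Material specifies which integer is selected on each cycle. It shows that every integer $w$ can be reached at every loss rate, and that both neighboring steps coexist when $k$ is small.

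This result completes the instantaneous law of Ref.~\cite{Colella}, in which $\dot\Phi$ equals $2\Delta-UN$ plus terms involving the atomic kinetic energies. On average, and in the weak-pump limit, those terms round $2\Delta-UN$ to an adjacent multiple of $4\Omega$.

\emph{Dynamical instability and self-starting induction.}---A large initial amplitude is not always needed. For $\nu>0$ the gain is positive at small $z$, so a small disturbance of the Meissner state grows until it reaches the first zero of $\Gamma$. The large-$z$ analysis does not apply there, but the winding can be found directly for a good cavity.

\textbf{(II)} \textit{Let $\Delta<0$, and suppose that either (a) $\nu=1/2$ and $|D|\ge3$, or (b) $\nu$ is a sufficiently large noninteger and $|D|\ge4\nu^{5/6}$, apart from finitely many values of $D$ for each $\nu$. Take $k>0$ sufficiently small, and then $\varepsilon>0$ and $|v|$ sufficiently small. The Meissner state is unstable, and almost every solution of Eq.~\eqref{eom} starting near it converges to a single attracting limit cycle, with}
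\begin{equation}
\text{(a)}\quad w=1,\qquad\quad\text{(b)}\quad w=\nu+O(\nu^{3/4}).
\label{self}
\end{equation}
\textit{The constant implied in (b) is absolute.}

Reference~\cite{Colella} uses $U=\Delta/2L$, for which $\nu=(\bar n-2)|\Delta|/4\Omega$ at density $\bar n=N/2L$. Case (b) then applies at any $\bar n>2$ for generic large $|\Delta|/\Omega$. The self-generated value of $|\mathcal Q\overline{\mathcal E}|$ is asymptotically $\hbar(1-2/\bar n)|U|N$. The bound~\eqref{bound} equals $2\hbar|U|N$ here, so no stronger pump can improve the output by more than a density-dependent factor.

Since $w$ is an integer, it survives small imperfections.

\textbf{(III)} \textit{Each attracting cycle in (I) and (II) has a neighborhood that remains trapping under sufficiently small, bounded, time-dependent perturbations of Eq.~\eqref{eom}. In it, $\Phi(t)-2w\theta(t)$ stays bounded for all times. For $V=0$ this includes a small fraction of atoms at arbitrary nonzero quasi-momenta, with a tolerance independent of $L$.}

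The mean flux gained per Rabi cycle thus remains exactly $2w\Phi_{0B}$ under weak pump fluctuations or a small mismatch of the two modes, even if the motion is no longer periodic.

\emph{Experimental considerations.}---No element has to be added to the setup of Ref.~\cite{Colella}. The ratios $\Delta=-6\Omega$ and $U=\Delta/2L$ used in Refs.~\cite{Colella,Kosior} realize case (IIa) at $\bar n=7/3$, given a sufficiently narrow cavity line and a weak pump. The population imbalance then oscillates with amplitude close to $0.72$, and $|\mathcal Q\overline{\mathcal E}|$ is close to $4\hbar\Omega$. The winding can be counted in the unwrapped heterodyne phases of the two output fields. It also acts on the atoms, whose kinetic momenta on the two legs cross the Brillouin zone a net $|w|$ times per period in opposite directions. The lower-leg current $2\eta N_\downarrow|\alpha|\sin\phi_\alpha$ accordingly reverses at least $2|w|$ times per period, as in Bloch oscillations.

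Our proofs do not give numerical values for the required smallness of $\varepsilon$, $v$, and $k$, or for the required size of $Z$ in (I) and $\nu$ in (IIb). They also do not cover quantum phase slips at finite $N$, open boundaries, or nonuniform perturbations at $V\ne0$.

\emph{Conclusions.}---We have shown that a cavity-induced gauge field can wind indefinitely under constant pumping. This extends the simulation of Faraday's law from a numerically observed ac response to a dc e.m.f.\ whose existence, stability, and quantization are proved in mean-field theory. The force follows the dispersively shifted cavity detuning in integer steps and can arise spontaneously from the Meissner state. How accurately the steps survive photon shot noise remains an open question.

\begin{thebibliography}{99}
\bibitem{Dalibard} J. Dalibard, F. Gerbier, G. Juzeli\=unas, and P. \"Ohberg, Rev. Mod. Phys. \textbf{83}, 1523 (2011).
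\bibitem{Lin} Y.-J. Lin \emph{et al.}, Nat. Phys. \textbf{7}, 531 (2011).
\bibitem{Mivehvar} F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. \textbf{70}, 1 (2021).
\bibitem{Kollath} C. Kollath, A. Sheikhan, S. Wolff, and F. Brennecke, Phys. Rev. Lett. \textbf{116}, 060401 (2016).
\bibitem{Zheng} W. Zheng and N. R. Cooper, Phys. Rev. Lett. \textbf{117}, 175302 (2016).
\bibitem{Kroeze} R. M. Kroeze, Y. Guo, and B. L. Lev, Phys. Rev. Lett. \textbf{123}, 160404 (2019).
\bibitem{Colella} E. Colella, A. Kosior, F. Mivehvar, and H. Ritsch, Phys. Rev. Lett. \textbf{128}, 070603 (2022); arXiv:2103.01979.
\bibitem{Kosior} A. Kosior, H. Ritsch, and F. Mivehvar, SciPost Phys. \textbf{15}, 046 (2023).
\bibitem{Zapletal} P. Zapletal, S. Walter, and F. Marquardt, Phys. Rev. A \textbf{100}, 023804 (2019); arXiv:1806.08191.
\bibitem{Dreon} D. Dreon \emph{et al.}, Nature \textbf{608}, 494 (2022).
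\bibitem{Bohm} J. Bohm, J. Anglin, and M. Fleischhauer, arXiv:2605.07708.
\bibitem{Shapiro} S. Shapiro, Phys. Rev. Lett. \textbf{11}, 80 (1963).
\bibitem{Marquardt} F. Marquardt, J. G. E. Harris, and S. M. Girvin, Phys. Rev. Lett. \textbf{96}, 103901 (2006).
\bibitem{Russo} J. G. Russo and M. Tierz, arXiv:2505.05352.
\bibitem{Poot} M. Poot \emph{et al.}, Phys. Rev. A \textbf{86}, 053826 (2012); arXiv:1211.1579.
\bibitem{Newberger} B. S. Newberger, J. Math. Phys. \textbf{23}, 1278 (1982).
\bibitem{Fenichel} N. Fenichel, Indiana Univ. Math. J. \textbf{21}, 193 (1971); \textbf{23}, 1109 (1974); M. W. Hirsch, C. C. Pugh, and M. Shub, \emph{Invariant Manifolds} (Springer, Berlin, 1977).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

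\section*{SUPPLEMENTARY MATERIAL}

\section{Equations of motion and exact relations}

\emph{Uniform condensate.}---Replacing $\hat c_{\sigma,j}$ by a site-independent amplitude $\psi_\sigma$, with $N_\sigma=L|\psi_\sigma|^2$, gives
\begin{align}
i\dot\psi_\downarrow&=\Big[U|\alpha|^2-2\eta\re\alpha+\frac{V}{\hbar L}(N_\downarrow+\gamma N_\uparrow)\Big]\psi_\downarrow-\Omega\psi_\uparrow,\\
\dot\alpha&=[i(\Delta-UN_\downarrow)-\kappa]\alpha+i\eta N_\downarrow,
\label{alpha}
\end{align}
and the same equations with $\downarrow\leftrightarrow\uparrow$ and $\alpha\to\beta$. Substituting $\alpha=(\eta/U)[1+(iD-k)\chi_a]$ into Eq.~\eqref{alpha} yields the field equation in Eq.~\eqref{eom}. The same substitution gives
\begin{equation}
U|\alpha|^2-2\eta\re\alpha=\frac{\eta^2}{U}\left[(D^2+k^2)|\chi_a|^2-1\right].
\end{equation}
The energy difference between the legs is therefore $\hbar\omega h$. The Bloch vector of $(\psi_\downarrow,\psi_\uparrow)$ obeys $\mathbf s'=(-1,0,h)\times\mathbf s$, which completes Eq.~\eqref{eom}. The region $|\chi_{a,b}|\le2/k$ is invariant because $|\chi_{a,b}|'\le1-k|\chi_{a,b}|$.

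\emph{Derivation of Eq.~\eqref{sumrule}.}---Let $E$ be the mean-field energy. The fields obey $\partial E/\partial\alpha^*=i\hbar(\dot\alpha+\kappa\alpha)$, and likewise for $\beta$. Only the loss terms change $E$, so
\begin{equation}
\dot E=-2\kappa\re\Big(\alpha^*\frac{\partial E}{\partial\alpha^*}+\beta^*\frac{\partial E}{\partial\beta^*}\Big)=2\hbar\kappa\im(\alpha^*\dot\alpha+\beta^*\dot\beta).
\end{equation}
Since $E$ is bounded, the right side has zero time average.

\emph{Derivation of Eq.~\eqref{bound}.}---Let $u=|u|e^{i\phi}$ be any nonvanishing solution of $u'=(i\delta-k)u+f$, with real $\delta(\tau)$ and $f(\tau)\ge0$. Then $\phi'=\delta-f\sin\phi/|u|$. If $\phi$ increases by at least $(2n+1)\pi$, it traverses $n$ intervals $(2\pi j,2\pi j+\pi)$ upward. On each of them $\phi'\le\delta$, so $\int|\delta|\ge n\pi$. A decrease is treated by $\phi\to-\phi$. Hence
\begin{equation}
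|\phi(\tau_2)-\phi(\tau_1)|\le2\int_{\tau_1}^{\tau_2}|\delta|\,d\tau+3\pi .
\label{phasebound}
\end{equation}
This applies to $-i\alpha$ and $-i\beta$. Equation~\eqref{bound} follows from $|\nu+Zs_z|+|\nu-Zs_z|\le2\max\{|\nu|,Z\}$.

\section{Weak-pump regime}

\emph{Derivation of Eq.~\eqref{gain}.}---For $\mu\notin\mathbb Z$, including the case $k=0$, the unique periodic solution of Eq.~\eqref{chi} is
\begin{equation}
\chi=\chi_r+i\chi_i=ie^{iz\sin\theta}\sum_{n\in\mathbb Z}\frac{J_n(z)e^{-in\theta}}{\mu+n}.
\label{series}
\end{equation}
It is analytic in $\theta$, $z$, and $\mu$. Let $\langle\cdot\rangle$ denote the average over $\theta$, and define $\Gamma=\langle\im(\chi^*\chi')\rangle=\langle\delta I-\chi_i\rangle$ with $I=|\chi|^2$. From $I'=-2kI+2\chi_r$ and $\chi_i'=\delta\chi_r-k\chi_i$ we obtain
\begin{equation}
-z\langle I\sin\theta\rangle=-\langle\delta I'\rangle=2k\Gamma .
\label{work}
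\end{equation}
Averaging the equation for $I'$ against $\cos\theta$ and $\sin\theta$, and eliminating $\langle I\cos\theta\rangle$, gives
\begin{equation}
(1+4k^2)\langle I\sin\theta\rangle=2\langle\chi_r\cos\theta\rangle+4k\langle\chi_r\sin\theta\rangle .
\end{equation}
Newberger's sum rule~\cite{Newberger} states that $\sum_nJ_n^2(z)/(\mu+n)=R$. Equation~\eqref{series} then gives $\langle\chi\rangle=iR$ and $\langle\chi\sin\theta\rangle=\partial_zR/2$, while averaging Eq.~\eqref{chi} gives $\langle\chi\cos\theta\rangle=i(1-\mu R)/z$. These relations combine to Eq.~\eqref{gain}.

The function $\Gamma$ is even in $z$, and the expansion $R=1/\mu+z^2/[2\mu(\mu^2-1)]+O(z^4)$ gives
\begin{equation}
\Gamma=\frac{\nu z^2}{|\mu|^2|\mu^2-1|^2}+O(z^4).
\label{smallz}
\end{equation}
In particular, for noninteger $\nu$ the ratio $\Gamma/z^2$ is smooth in $(z,k)$, including at $z=0$ and $k=0$.

\emph{Derivation of Eq.~\eqref{map}.}---Fix $k>0$, $\nu$, and $Z$. At $\varepsilon=v=0$, Eq.~\eqref{eom} has the smooth invariant sphere
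\begin{equation}
\chi_{a,b}(\mathbf s)=\int_0^\infty\exp\{i\mu\tau\pm iZ[s_z\sin\tau+s_y(1-\cos\tau)]\}\,d\tau .
\end{equation}
Deviations of the fields from it decay as $e^{-k\tau}$, whereas the motion on it is a rigid rotation. The sphere is thus normally hyperbolic to every order. By the persistence theorem for such manifolds~\cite{Fenichel}, for small $(\varepsilon,v)$ there is a nearby invariant graph $\mathcal M$ over the Bloch sphere, jointly $C^4$ in $(\mathbf s,\varepsilon,v)$. Every trajectory in a fixed neighborhood of $\mathcal M$ approaches a trajectory on $\mathcal M$ at a uniform exponential rate. All solutions with $|\chi_{a,b}|\le2/k$ enter this neighborhood within a fixed time. Since $|\vartheta'|\le|h|=O(\varepsilon+|v|)$, the initial values of $\vartheta$ on the two trajectories differ by an amount that vanishes uniformly with $(\varepsilon,v)$.

On $\mathcal M$ the equations read
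\begin{equation}
\vartheta'=h\sin\theta,\qquad\theta'=1+h\cot\vartheta\cos\theta .
\end{equation}
The fixed points $s_x=\pm1$, $\chi_a=\chi_b=1/(k-i\nu)$ exist for all $(\varepsilon,v)$ and lie on $\mathcal M$. Therefore $h$ vanishes at both poles, and $h/\sin\vartheta$ is a small $C^3$ function up to $\vartheta=0,\pi$. It follows that $\theta'=1+O(\varepsilon+|v|)$, and that the return map to $\theta=0$ is an increasing diffeomorphism of $[0,\pi]$. At $\varepsilon=0$ this map is the identity, because $s_x-vs_z^2/2$ is conserved and is monotone along the meridian. It thus has the form $\vartheta\mapsto\vartheta+\varepsilon\sin\vartheta\,g(\vartheta,\varepsilon,v)$ with $g\in C^1$. Differentiating with respect to $\varepsilon$ and using Eq.~\eqref{work}, we find
\begin{equation}
\sin\vartheta\,g(\vartheta,0,0)=-\int_0^{2\pi}[I(\theta)-I(\theta+\pi)]\sin\theta\,d\theta=\frac{8\pi k\,\Gamma(z)}{z},
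\end{equation}
which is Eq.~\eqref{map}.

By the implicit function theorem, a simple zero $z_*\in(0,Z)$ of $\Gamma$ gives one hyperbolic periodic orbit in each hemisphere. The one with $\cos\vartheta\,\partial_z\Gamma(z_*)<0$ is attracting. Conversely, as $(\varepsilon,v)\to0$ with $\varepsilon>0$, all interior fixed points of the map approach zeros of $g(\cdot,0,0)$. On the corresponding orbits, $\alpha$ and $\beta$ divided by the constant $(\eta/U)(iD-k)$ converge uniformly to $u(\theta)$ and $u(\theta+\pi)$. If $u$ does not vanish, both fields inherit its winding number.

\section{Derivation of Result I}

\emph{Zeros of the gain.}---Fix $k>0$ and $\nu\notin\mathbb Z$. Hankel's expansions of the Bessel functions and their derivatives (\S10.17 of Ref.~\cite{DLMF}) give $R=O(1/z)$ and $z\partial_zR=2\cos2z/\sin\pi\mu+O(1/z)$. Hence
\begin{equation}
\Gamma=-\frac{2\sin\pi\nu\cosh\pi k}{(1+4k^2)|\sin\pi\mu|^2}\cos2z+O(1/z),
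\label{largez}
\end{equation}
and the derivative of the remainder is also $O(1/z)$. The large zeros of $\Gamma$ are therefore simple, and there is exactly one near each $\pi/4+l\pi/2$ with large integer $l$. Along each of the two alternating subsequences of zeros,
\begin{equation}
e^{2i(z-\pi/4)}\to(-1)^m,\qquad m=\lfloor\nu\rfloor\ \text{or}\ \lceil\nu\rceil .
\label{parity}
\end{equation}
We fix one subsequence and its value of $m$, and set
\begin{equation}
q=e^{i\pi(\mu-m)},\qquad p=\frac{q}{1-q},\qquad F(x)=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\int_{-\infty}^xe^{iy^2/2}dy .
\end{equation}
The Cornu spiral $F$ runs from $0$ to $1$. Since $|q|<1$ we have $\re p>-1/2$, and $\im p$ has the sign of $\nu-m$.

\emph{Field across a resonance.}---Write
\begin{equation}
\chi=e^{i\mu\theta+iz\sin\theta}X(\theta),\qquad X(\theta)=\int_{-\infty}^\theta e^{-i\mu t-iz\sin t}dt .
\end{equation}
Split the axis into intervals of length $\pi$ centered at $\theta_j=\pi/2+j\pi$. On the $j$th interval, the variable $x=2\sqrt z\sin[(t-\theta_j)/2]$ turns $z\sin t$ into $(-1)^j(z-x^2/2)$. The remaining factor in the integrand, including the Jacobian, is $z^{-1/2}e^{-i\mu\theta_j}[1+yr(y)]$, where $y=x/\sqrt z$ and $r$ is a fixed smooth function on $|y|\le\sqrt2$. One integration by parts shows that the integral of $e^{\pm ix^2/2}yr(y)$ over any subinterval of $|x|\le\sqrt{2z}$ is $O(z^{-1/2})$. The contribution to $X$ from the left end of the interval up to $x$ is thus
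\begin{equation}
X_j[F_j(x)+O(z^{-1/2})],\qquad X_j=\sqrt{2\pi/z}\;e^{-i\mu\theta_j-i(-1)^j(z-\pi/4)},
\end{equation}
uniformly in $j$ and $x$, with $F_j=F$ for even $j$ and $F_j=F^*$ for odd $j$.

The ratio $X_{j-1}/X_j$ has modulus $e^{-\pi k}$ and tends to $q$ by Eq.~\eqref{parity}. All earlier intervals therefore sum to $X_j[p+o(1)]$. The offset in Eq.~\eqref{u} is $O(1/z)$ uniformly in $Z\ge z$, because $|D|\ge z-|\nu|$, so it is negligible compared with $X_j$. On the intervals $j=0,1$, which make up one period, we obtain uniformly
\begin{equation}
u(\theta)=e^{i\mu\theta+iz\sin\theta}X_j\,[p+F_j(x)+o(1)].
\label{cornu}
\end{equation}

We now exclude the values of $\nu$ for which $p+F$ or $p+F^*$ has a real zero, for either choice of $m$. Since $q=p/(1+p)$, such a zero requires $|F|^2-e^{-2\pi k}|1-F|^2=0$. The left side is real analytic and has nonzero limits at $x=\pm\infty$, so it has finitely many zeros. Each of them determines $q$ up to conjugation. The excluded set is therefore finite modulo $1$.

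For all other $\nu$, the bracket in Eq.~\eqref{cornu} is bounded away from zero for large $z$. Then $u$ does not vanish, and
\begin{equation}
2\pi w=2\pi\nu+\big[\arg W\big]_{x=-\infty}^{x=\infty}+o(1),\qquad
W=\frac{(p+F)(p+F^*)}{p}=p+2\re F+\frac{|F|^2}{|p|^2}\,p^*,
\label{W}
\end{equation}
where the argument is followed continuously.

\emph{Winding number.}---The curve $W$ starts at $q/(1-q)$ and ends at $1/[q(1-q)]$. The principal arguments of these points are $\pm\pi(\nu-m)-\operatorname{Arg}(1-q)$, respectively. If $W$ avoids the negative real axis, Eq.~\eqref{W} gives $w=m$.

To count the crossings of that axis we use two properties of Fresnel integrals (\S\S7.2 and 7.7 of Ref.~\cite{DLMF}). First, $\re F(x)>1/2$ for $x>0$, because the Fresnel sine and cosine integrals are positive. Second, $|F|$ increases strictly from $0$ to $1/2$ on $(-\infty,0]$. Indeed, $2|F(-\sqrt\pi y)|^2=f_+^2+f_-^2$ for $y\ge0$, where the auxiliary functions
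\begin{equation}
f_\pm(y)=\frac1{\pi\sqrt2}\int_0^\infty\frac{t^{\pm1/2}e^{-\pi y^2t/2}}{1+t^2}\,dt
\end{equation}
are positive and decreasing.

Now $\im W=(1-|F|^2/|p|^2)\im p$, so $W$ is real only where $|F|=|p|$. There $W=2(\re p+\re F)$. A negative value requires $\re F<-\re p<1/2$, and hence $x<0$. On that half-line, $|F|=|p|$ has a single solution $x_p$ if $|p|<1/2$, and none otherwise. So $W$ crosses the negative axis at most once. Such a crossing leaves the half-plane containing $p$ and adds $2\pi\operatorname{sgn}(\nu-m)$ to the argument. At all sufficiently large zeros in the subsequence, therefore,
\begin{equation}
w=\begin{cases}
m+\operatorname{sgn}(\nu-m)&\text{if }|p|<1/2\text{ and }\re[p+F(x_p)]<0,\\
m&\text{otherwise.}
\end{cases}
\label{wexact}
\end{equation}
Both values satisfy Eq.~\eqref{steps}. The shift $(\nu,m)\to(\nu+1,m+1)$ leaves $p$ unchanged and raises $w$ by one, so every integer occurs. For fixed $\nu$ and small $k$ we have $|p|>1/2$ for both values of $m$, so both steps occur.

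\emph{Basin of attraction.}---Choose $z_0$ so large that the conclusions above hold at all zeros of $\Gamma$ beyond $z_0-2\pi$. By Eq.~\eqref{largez} we can also pick $z_1,z_2\in(z_0-2\pi,z_0-1)$ with $\Gamma(z_1)>0>\Gamma(z_2)$. For $Z>z_0$ and small $\varepsilon>0$ and $|v|$, the map~\eqref{map} sends the interval
\begin{equation}
\arcsin(z_1/Z)\le\vartheta\le\pi-\arcsin(z_2/Z)
\end{equation}
into itself. Since the map is increasing, each of its orbits in this interval converges to a fixed point. That fixed point is a periodic orbit near one of the finitely many zeros of $g(\cdot,0,0)$, and so has the winding number~\eqref{wexact}. Every solution starting with $Z\sin\vartheta\ge z_0$ approaches a trajectory on $\mathcal M$ whose returns lie in this interval. Finally, $(z_0,Z)$ contains $2Z/\pi-O(1)$ simple zeros of $\Gamma$, each of which gives an attracting cycle. This proves (I).

\section{Derivation of Result II}

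\emph{Good-cavity limit.}---It suffices to prove three facts at $k=0$: the first positive zero $z_*$ of $\Gamma$ is simple, it lies below $Z$, and the curve $u$ at $z_*$ avoids the origin with the stated winding number. These facts persist for small $k>0$, by Eqs.~\eqref{series} and~\eqref{smallz}. For small $\varepsilon>0$ and $|v|$, the function $g$ is then positive from $\vartheta=0$ up to a simple zero near $\arcsin(z_*/Z)$. On $\mathcal M$ the Meissner state is a hyperbolic repeller, and all other points of this cap converge to the cycle that bounds it. In the full phase space, the only nearby exceptions lie on the stable manifold of the Meissner state, which has measure zero.

From now on $k=0$. Taking the limit in Eq.~\eqref{gain}, and using $\Gamma=2\langle\chi_r\chi_i'\rangle$, we have
\begin{equation}
\Gamma=-(1+\mathcal D)R=2\langle\delta\chi_r^2\rangle,\qquad\mathcal D=\nu\partial_\nu+z\partial_z .
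\label{G0}
\end{equation}
For $z>0$ the analytic function $\chi_r$ is not identically zero, since otherwise $\chi_i$ would be constant with $\delta\chi_i=1$. Thus $\Gamma>0$ for $0<z\le\nu$. Also, $\chi$ meets the imaginary axis at finitely many points. Since $z_*$ does not depend on $D$, the curve $u=\chi+i/|D|$ can vanish for only finitely many $D$.

This curve obeys $u'=i\delta u+f$ with $f=1+\delta/|D|=(Z+z\cos\theta)/|D|$, which is positive for $z<Z$. We write
\begin{equation}
u=e^{iS}G,\qquad S=\nu\theta+z\sin\theta,\qquad G(\theta)=u(0)+\int_0^\theta fe^{-iS}d\theta' .
\label{G}
\end{equation}
Uniqueness of the periodic solution gives $u(-\theta)=-u(\theta)^*$, and the same for $\chi$. Hence $u(0)$ and $u(\pi)$ are imaginary, and $\arg u$ increases by $\pi w$ over $[0,\pi]$. Integrating Eq.~\eqref{chi} and requiring that $\chi(\pi)$ be imaginary gives $\chi(0)=iP_\nu/\sin\pi\nu$, where
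\begin{equation}
P_\nu=\int_0^\pi\cos(\nu\theta-z\sin\theta)\,d\theta=\pi J_\nu(z)+\sin\pi\nu\int_0^\infty e^{-\nu t-z\sinh t}dt .
\label{schlafli}
\end{equation}
The last equality is Schl\"afli's formula (\S10.9 of Ref.~\cite{DLMF}).

\emph{First step, $\nu=1/2$.}---Here $R=\sin2z/z$. The order derivatives of $J_\nu$ at $\nu=\pm1/2$ (\S10.15 of Ref.~\cite{DLMF}) give $\partial_\nu R=-2\Si(2z)/z$, where $\Si$ is the sine integral. Therefore
\begin{equation}
z\Gamma=\Si(x)-x\cos x,\qquad x=2z .
\end{equation}
This is positive on $(0,\pi/2]$, where $\Si(x)>\sin x>x\cos x$, and on $[\pi/2,3\pi/2]$, where $\cos x\le0$. Its derivative $(x+1/x)\sin x-\cos x$ is negative on $[3\pi/2,2\pi]$. The tabulated value $\Si(5)=1.5499\ldots$ exceeds $5\cos5=1.418\ldots$, whereas $\Si(5.04)<\Si(5)<1.62<5.04\cos5.04$. The first zero is therefore simple and satisfies
\begin{equation}
2.5<z_*<2.52<Z .
\end{equation}

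At this zero $G(0)$ is imaginary, and $G(\pi)$ is real because $S(\pi)=\pi/2$. Equation~\eqref{schlafli} at order $-1/2$ gives
\begin{equation}
G(\pi)=\int_0^\pi f\cos S\,d\theta=P_{-1/2}+\frac1{|D|}<\sqrt{\frac{2\pi}{z_*}}\cos z_*+\frac13<0 .
\end{equation}
We next show that $\im G(\theta)=\int_\theta^\pi f\sin S\,d\theta'$ is positive on $[0,\pi)$. The function $S$ is concave, and its maximum, at $\cos\theta_{\max}=-1/(2z_*)$, lies between $\pi$ and $\pi+0.22$. Thus $\sin S<0$ only on the interval $(\theta_-,\theta_+)$ where $S>\pi$, and it suffices to check that $\im G(\theta_-)>0$.

Since $S(1.35)<3.134$ and $S(2.2)<3.138$, this interval lies inside $(1.35,2.2)$, where $S''<-2$. On it we have $-\sin S\le S-\pi\le0.22-(\theta-\theta_{\max})^2$. On $[\theta_+,\pi]$, $S$ decreases from $\pi$ to $\pi/2$ with $|S'|<2.02$. Finally, $\int_{\theta_-}^\pi\delta\sin S\,d\theta=-1$ because $\delta=S'$. Together these give
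\begin{equation}
\im G(\theta_-)\ge-\frac43(0.22)^{3/2}+\frac1{2.02}-\frac1{|D|}>-0.14+0.49-\frac13>0 .
\end{equation}
So $G$ runs from the positive imaginary axis to the negative real axis within the upper half-plane, without vanishing. Both $\arg G$ and $S$ increase by $\pi/2$, which proves $w=1$.

\emph{First zero at large $\nu$.}---Put $z=\nu+\xi(\nu/2)^{1/3}$. The transition-region formulas
\begin{equation}
J_\nu(z)=(2/\nu)^{1/3}[\Ai(-\xi)+o(1)],\qquad Y_\nu(z)=-(2/\nu)^{1/3}[\Bi(-\xi)+o(1)]
\end{equation}
hold uniformly for bounded complex $\xi$ and for $\nu$ in a sector around the positive axis (\S\S10.19 and 10.20 of Ref.~\cite{DLMF}). By Cauchy's estimates they may be differentiated with $\nu\partial_\nu$ and $\partial_\xi$. In the variables $(\nu,\xi)$ we have $\mathcal D=\nu\partial_\nu+\frac23\xi\partial_\xi$.

Insert $R=\pi J_\nu(J_\nu\cot\pi\nu-Y_\nu)$ into Eq.~\eqref{G0}, and set $A=\pi J_\nu(z)/\sin\pi\nu$. Then
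\begin{align}
\Gamma&=\nu A^2-A\cos\pi\nu\,(1+2\mathcal D)J_\nu+\pi(1+\mathcal D)(J_\nu Y_\nu)\nonumber\\
&=\nu A^2+O(\nu^{-1/3})A-(2/\nu)^{2/3}[C(\xi)+o(1)],\qquad
C=\frac\pi3(1+2\xi\partial_\xi)[\Ai(-\xi)\Bi(-\xi)],
\label{airy}
\end{align}
uniformly over noninteger $\nu$. Let $-\xi_1=-2.338\ldots$ be the first zero of $\Ai$. The Wronskian $\Ai\Bi'-\Ai'\Bi=1/\pi$ gives $C(\xi_1)=2\xi_1/3$.

At the first positive zero $j_\nu$ of $J_\nu$ we have $A=0$ and $\xi\to\xi_1$, so $\Gamma(j_\nu)<0$ for large $\nu$. As $\Gamma>0$ on $(0,\nu]$, it follows that $\nu<z_*<j_\nu=\nu+O(\nu^{1/3})<Z$. At $z_*$, Eq.~\eqref{airy} forces $A=O(\nu^{-5/6})$. Since $|J_\nu|\le|A|/\pi$, we get $\Ai(-\xi)\to0$, and hence $\xi\to\xi_1$. Using Eq.~\eqref{airy} again,
\begin{equation}
\nu^{5/6}|A|\to\left(2^{5/3}\xi_1/3\right)^{1/2}>1.5 .
\label{A}
\end{equation}
Differentiating the first line of Eq.~\eqref{airy} gives
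\begin{equation}
\partial_z\Gamma=[2\nu A+O(\nu^{-1/3})]\,\partial_zA+O(\nu^{-2/3})A+O(\nu^{-1}).
\end{equation}
At $z_*$, $|\partial_zA|\ge\pi|J_\nu'|$ is at least of order $\nu^{-2/3}$. The first term is then at least of order $\nu^{-1/2}$ and dominates, so the zero is simple.

\emph{Winding at large $\nu$.}---Define $\theta_c\in(0,\pi)$ by $\delta(\theta_c)=4\nu^{5/6}$. On $[0,\theta_c]$ the ratio $f/\delta=1/\delta+1/|D|$ is positive and increasing. An integration by parts in Eq.~\eqref{G} gives
\begin{equation}
|G(\theta)-G(0)|\le\frac{2f(\theta)}{\delta(\theta)}\le\nu^{-5/6}.
\end{equation}
By Eqs.~\eqref{schlafli} and~\eqref{A}, $|G(0)|\ge|A|-1/\nu-1/|D|>1.2\,\nu^{-5/6}$ for large $\nu$. Thus $\arg G$ changes by less than $\pi/2$ on $[0,\theta_c]$, and $\arg u$ changes by $S(\theta_c)+O(1)$.

On the remaining interval, $\delta=\nu-z_*+z_*(1+\cos\theta)$ with $z_*-\nu=O(\nu^{1/3})$. Therefore $\pi-\theta_c=O(\nu^{-1/12})$ and $\int_{\theta_c}^\pi|\delta|\,d\theta=O(\nu^{3/4})$. This implies $S(\theta_c)=\pi\nu+O(\nu^{3/4})$. Outside the finitely many excluded values of $D$, the curve $u$ does not vanish, and Eq.~\eqref{phasebound} bounds the change of $\arg u$ on $[\theta_c,\pi]$ by $O(\nu^{3/4})$. Adding the two contributions gives $\pi w=\pi\nu+O(\nu^{3/4})$, which proves (II).

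\section{Derivation of Result III}

An exponentially attracting cycle has a smooth local Lyapunov function that is quadratic in the transverse Floquet coordinates. Choose a sublevel tube so thin that $\alpha$, $\beta$, and $\sin\vartheta$ do not vanish in it. The vector field points strictly inward on the compact boundary of the tube, and it continues to do so under any sufficiently small bounded perturbation. The increment of $\Phi-2w\theta$ around the cycle is zero, and the tube retracts onto the cycle. Hence $\Phi-2w\theta$ is a single-valued continuous function on the compact tube, and it is bounded along every trapped trajectory.

For $V=0$, the atomic mean-field Hamiltonian is translation invariant in any state, so the population of each quasi-momentum is conserved. Let $N$ atoms have zero quasi-momentum and $N'$ atoms have any others. The Bloch vector of the first group still obeys Eq.~\eqref{eom}. The second group adds to Eq.~\eqref{alpha} a term of modulus at most $N'(|U||\alpha|+\eta)$. In the equation for $\chi_a$ this is a perturbation bounded by
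\begin{equation}
2Z\,\frac{N'}{N}\left(|\chi_a|+\frac{2}{|k-iD|}\right),
\end{equation}
and likewise for $\chi_b$. For small $N'/N$ it is small throughout the tube, at all times and independently of $L$. This proves (III).

\end{document}
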